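\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Avalanche Statistics in Finite Networks with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint distribution of the duration and size of near-critical avalanches in networks of excitable nodes, without assuming that the network is locally tree-like or that the branches of an avalanche are independent. The result is proved for the exact dynamics on any large individual network, directed or undirected, with bounded node strengths and a sufficiently small second singular value. Degrees may stay bounded as the number of nodes $N$ grows, and every node may lie on many short loops. The largest eigenvalue of the adjacency matrix does not in general locate the critical point. We construct the corrected eigenvalue that does, and show that the exponents $2$ and $3/2$ hold there, with exact amplitudes for each starting node. The power laws end at durations of order $\sqrt N$ and sizes of order $N$. We obtain the cutoff functions throughout a critical window of width $N^{-1/2}$.
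\end{abstract}

\maketitle

\section{Introduction}

We consider cascades of excitation in finite networks that may contain many short loops. Such cascades model neuronal bursts \cite{Beggs,Kinouchi} and epidemics without immunity. Larremore, Carpenter, Ott, and Restrepo \cite{LCOR} related their statistics to the matrix $A$ of transmission probabilities. Treating the branches of an avalanche as independent, they found criticality when the Perron-Frobenius eigenvalue $\lambda$ equals one. Duration and size then follow power laws with exponents $2$ and $3/2$, with amplitudes given by an eigenvector. They assumed that the network is locally tree-like and that $\lambda$ is far from the other eigenvalues, and they posed the removal of the first assumption as an open problem.

Branches interact in two ways: close relatives meet through short loops, and distant relatives meet because the network is finite. Chandra, Ott, and Girvan \cite{Chandra} estimated the first effect, for a model without refractoriness, by an approximation that keeps the smallest relevant motif. The second effect is understood for well-mixed populations. Dolgoarshinnykh and Lalley \cite{DL,Lalley} proved a diffusion limit in a window of width $N^{-1/2}$, and Kessler \cite{Kessler} computed the size distribution from one seed. Rastegar and Roitershtein \cite{RR} proved bounds for the model of Ref.~\cite{LCOR} on the complete graph, and Kojima {\it et al.} \cite{Kojima} recently obtained cutoff functions for an exchangeable process with cubic saturation. On sparse graphs, the contact process on random regular graphs has been analyzed on either side of its critical point \cite{MV,LS}. The critical survival probability is known for spread-out oriented percolation on infinite high-dimensional lattices \cite{HH}. To our knowledge, the critical window had not been determined for dynamics of this kind on expanding networks of bounded degree.

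We treat both interactions exactly, keeping a strong form of the spectral assumption of Ref.~\cite{LCOR} and dropping the tree-like one. We find that the network enters the statistics of long avalanches only through a corrected eigenvalue $\Lambda$, a weight $h_n$ for each starting node, and two constants $a$ and $\kappa$. The scaling functions are those of a well-mixed population; the new result is that they govern individual sparse networks with loops. The proof combines a projection of Zwanzig's type \cite{Zwanzig}, an idea from the lace expansion \cite{NY}, and the self-duality of the logistic Feller diffusion \cite{HW}. It does not use monotonicity, which fails because excited nodes are refractory.

Section~\ref{sec:form} defines the model and states the result, which is derived in Sec.~\ref{sec:joint}. Sections~\ref{sec:dur} and \ref{sec:size} extract the distributions of duration and size. Section~\ref{sec:ex} gives examples, and Sec.~\ref{sec:disc} discusses limitations. The estimates used in Sec.~\ref{sec:joint} are proved in the Appendices.

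\section{Formulation}\label{sec:form}

Let $0\le A_{mn}<1$ and $A_{nn}=0$. At each time $t\ge1$, each link $n\to m$ is {\it open} with probability $A_{mn}$, independently. The set of excited nodes evolves by $S_t=\phi_t(S_{t-1})$, where
\[
\phi_t(S)=\{m\notin S:\ n\to m\text{ is open at time $t$ for some }n\in S\}.
\]
This is the model of Ref.~\cite{LCOR}. The avalanche started from $S_0=\{n\}$ has {\it duration} $d_n=\min\{t:S_t=\emptyset\}$ and {\it size} $x_n=\sum_t|S_t|$.

For a vector $w$, write $\langle w\rangle=N^{-1}\sum_nw_n$ and $|w|_2=\langle w^2\rangle^{1/2}$. Define
\[
v_n=\sum_mA_{mn},\qquad u_m=\frac{1}{\langle v\rangle}\sum_nA_{mn},\qquad R=A-\frac{uv^T}{N}.
\]
Thus $v$ is the out-strength, $u$ is the normalized in-strength, and $R$ is the modularity matrix. We assume
\begin{equation}\label{hyp}
K^{-1}\le v_n\le K,\qquad u_n\le K,\qquad \tfrac12\le\langle uv\rangle\le2,\qquad \|R\|\le\eta,
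\end{equation}
where $\|\cdot\|$ is the spectral norm. Both $K$ and $\eta$ stay fixed as $N\to\infty$, and we put $\rho=\eta^{1/32}$.

The limit law is expressed through the nonnegative diffusion
\begin{equation}\label{sde}
dZ=(s+\theta Z-Z^2)\,d\xi+\sqrt{2\nu Z}\,d\mathcal W,\qquad U_z(\xi)=E[Z_\xi\mid Z_0=z],
\end{equation}
where $s,\nu\ge0$ and $\mathcal W$ is Brownian motion. It\^o's formula gives $\frac{d}{d\xi}EZ^j\le \text{const}-\frac12(EZ^j)^{1+1/j}$. Hence all moments are bounded in $\xi$, and uniformly in $z$ when $\xi$ is bounded away from zero. By the comparison theorem, $U_z$ increases with $z$ to a limit $U_\infty$. These moment bounds make $U_\infty$ finite and continuous for $\xi>0$.

\medskip
\noindent{\bf Theorem.} {\it Fix $K\ge1$ and $0<\gamma<1/2$. There is $\eta_0(K,\gamma)>0$ such that the following holds for $0<\eta\le\eta_0$. To each large network satisfying Eq.~\eqref{hyp} one can assign a number $\Lambda$, defined by Eq.~\eqref{Lambda}, with
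\begin{equation}\label{slope}
\Lambda=\langle uv\rangle+O(\rho),\qquad \frac{d\ln\Lambda(\alpha A)}{d\ln\alpha}=1+O(\rho).
\end{equation}
Along any sequence of such networks with $\Lambda-1=O(N^{-\gamma})$, there are positive $a$, $\kappa$, and $h_1,\dots,h_N$ with
\begin{equation}\label{constants}
a=\tfrac12\langle uv^2\rangle+O(\rho),\qquad \kappa=\tfrac32\langle u^2v\rangle+O(\rho),\qquad |h-v|_2=O(\rho),
\end{equation}
and with the following property. If the time scale $b\ge N^\gamma$ satisfies $(\Lambda-1)b\to\theta\in\mathbb R$ and $a\kappa b^2/N\to\nu<\infty$, then for all $s\ge0$ and $\xi>0$,
\begin{equation}\label{main}
\frac{ab}{h_n}\Big(1-E\big[e^{-sx_n/(ab^2)};\,d_n\le\xi b\big]\Big)\longrightarrow U_\infty(\xi),
\end{equation}
uniformly in the starting node $n$.}
\medskip

The constants in $O(\rho)$ depend only on $K$. Equation~\eqref{main} itself has no $O(\rho)$ error. By Eq.~\eqref{slope}, exactly one uniform rescaling of the weights within the allowed range gives $\Lambda=1$. By Eq.~\eqref{constants} and the Cauchy-Schwarz inequality, $a$ and $\kappa$ are bounded above and away from zero.

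\section{Joint Distribution of Duration and Size}\label{sec:joint}

\subsection{Short times}

For a function $f$ of the excited set, let $Pf(S)=E[f(S_1)\mid S_0=S]$ and $Vf=P(f^2)-(Pf)^2$. We identify a vector $w$ with the additive function $w(S)=\sum_{n\in S}w_n$, so that ${\bf1}(S)=|S|$.

Let $T$ be the least integer with $\rho^{8T}\le1/N$, and let $\ell=24T$. Throughout, $C$ denotes constants depending only on $K$, and $X\preceq Y$ means $|X|\le C^\ell Y$ for large $N$. Since $C^\ell\le C^{24}N^{3\ln C/\ln(1/\rho)}$, we can choose $\eta_0$ so that each of the finitely many factors $C^\ell$ below is $o(\Gamma)$, where $\Gamma=N^{\gamma/100}$.

The Appendices construct a function $H(S)\ge0$, the effective number of excited nodes, and we set $h_n=H(\{n\})$. Start from $S_0=S$ and put $r=|\Lambda-1||S|+|S|^2/N$. Let $\Delta_j=H(S_j)-H(S)$, with martingale part $M_j=\sum_{i<j}[H(S_{i+1})-PH(S_i)]$. We prove that, for $j\le2\ell+1$,
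\begin{align}
&H\preceq|S|,\qquad\text{and}\qquad |S|\preceq H\ \text{ if }|S|\le N^{3/4},\label{P1}\\
&P^{2\ell}H-H\preceq r,\qquad P^{2\ell}{\bf1}-H\preceq r,\qquad P^{2\ell}VH-2aH\preceq r,\label{P2}\\
&\big\||S_j|\big\|_{L^4}\preceq|S|,\qquad \|M_j\|_{L^4}\preceq|S|^{1/2},\qquad\|\Delta_j-M_j\|_{L^4}\preceq r,\label{P3}\\
&P^{2\ell}(P-\Lambda)H+\kappa H^2/N\preceq(|S|^{1/2}+r)\,|S|/N.\label{P4}
\end{align}
Thus, after a delay of order $\ln N$, the drift and variance of $H$ depend on the configuration only through $H$. Also, $\bar H:=P^{2\ell}H$ equals $(1+o(1))H$ when $|S|\le N^{3/4}$.

\subsection{Diffusion limit}

Here we allow any scale $b\ge N^{\gamma/4}$ for which $\theta_b=(\Lambda-1)b$ and $\nu_b=a\kappa b^2/N$ are bounded. Define
\[
y=\frac H{ab},\qquad y_t=y(S_t),\qquad\Sigma_t=\frac s{ab^2}\sum_{i<t}|S_i|,\qquad\tilde Pf=e^{-s|S|/(ab^2)}Pf .
\]
Call $S$ {\it moderate} if $|S|\le b\Gamma$. All error terms in this subsection are uniform over moderate sets. With $\varepsilon=\Gamma^2b^{-1/2}\le\Gamma^{-10}$, such sets satisfy $y\preceq\Gamma$, $r\preceq\varepsilon|S|^{1/2}$, and $|S|^{1/2}\le\varepsilon b$.

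For a smooth function $\varphi(y)$, let $\|\varphi\|=|\varphi(0)|+\max_{1\le i\le3}\sup|\varphi^{(i)}|$. Taylor's theorem and Eq.~\eqref{P3} give, for $j\le2\ell+1$,
\[
\tilde P^j\varphi-\Big[\varphi+\frac{\varphi'E\Delta_j}{ab}+\frac{\varphi''E\Delta_j^2}{2a^2b^2}-\varphi E\Sigma_j\Big]\preceq\|\varphi\|\Big(\frac{|S|^{3/2}}{b^3}+\frac{\Gamma|S|^2}{b^4}\Big)\preceq\|\varphi\|\frac{\varepsilon y}b .
\]
Equation~\eqref{P3} also gives $E\Delta_j^2-\sum_{i<j}P^iVH\preceq\varepsilon|S|$. We subtract the case $j=2\ell$ from the case $j=2\ell+1$ and use Eqs.~\eqref{P2} and \eqref{P4}. This yields
\begin{equation}\label{gen}
\tilde P^{2\ell}\varphi=\varphi+o(y)\|\varphi\|,\qquad b(\tilde P-1)\tilde P^{2\ell}\varphi=\mathcal L_b\varphi+o(y)\|\varphi\|,
\end{equation}
where $\mathcal L_b\varphi=y\varphi''+(\theta_by-\nu_by^2)\varphi'-sy\varphi$.

Let $\tau$ be the first time at which $S_t$ is not moderate. Taking $\varphi=y$ and $s=0$, and using $\kappa>0$, we find on moderate sets
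\begin{equation}\label{super}
P\bar H\le[1+O(1/b)]\,\bar H .
\end{equation}
Since $Ee^{|S_1|}\le e^{2K|S|}$, a moderate set jumps to size above $N^{3/4}$ with probability at most $e^{-\sqrt N}$. Barring such a jump, $b\Gamma\preceq\bar H(S_\tau)$. Optional stopping therefore gives, for $t=O(b)$,
\begin{equation}\label{stop}
E[y_t;\,t<\tau]=O(y_0),\qquad\Pr(\tau\le t)=o(y_0).
\end{equation}

Now suppose $\theta_b\to\theta$ and $\nu_b\to\nu$, and let $\mathcal L$ be the limiting operator. Applying $\mathcal L$ to $e^{-zy}$ in the variable $y$ gives the same result as applying the generator of Eq.~\eqref{sde} in the variable $z$. Hence $\varphi_\xi(y)=E[e^{-yZ_\xi}\mid Z_0=z]$ solves $\partial_\xi\varphi_\xi=\mathcal L\varphi_\xi$.

For fixed $z$, the moment bounds on $Z$ show that $\|\varphi_\xi\|$ and $\|\mathcal L\varphi_\xi\|$ are bounded and that $\mathcal L^2\varphi_\xi=O(y(1+y)^3)$. Thus $\varphi_{\xi+1/b}-\varphi_\xi$ has norm $O(1/b)$ and equals $\mathcal L\varphi_\xi/b+o(y/b)$. Moreover $|y\varphi_\xi'|\le1$, so $(\mathcal L_b-\mathcal L)\varphi_\xi=o(y)$. By Eq.~\eqref{gen}, the $[0,1]$-valued process
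\[
e^{-\Sigma_i}\big(\tilde P^{2\ell}\varphi_{(t-i)/b}\big)(S_i),\qquad 0\le i\le t,
\]
has conditional mean increments $o(y_i/b)$ before $\tau$. We sum these using Eq.~\eqref{stop}, and remove $\tilde P^{2\ell}$ at both ends using Eq.~\eqref{gen}. For $t=O(b)$ the result is
\begin{equation}\label{laplace}
E\,e^{-\Sigma_t-zy_t}=\varphi_{t/b}(y_0)+o(y_0).
\end{equation}
Because the error is small relative to $y_0$, this formula is informative even for a single seed.

\subsection{Extinction}

We must still exclude avalanches that persist with very few excited nodes. Set $s=0$, and let $\mathcal E(b,t)$ be the statement that $\Pr(S_t\ne\emptyset)\le H(S)/(ab)$ for every initial set with $|S|\le N^{3/4}$.

First take $b=3N^{\gamma/4}$, so that $\theta=\nu=0$, and suppose $y_0<1$. Stop at the first time $\tau'$ at which $S_t=\emptyset$, $y_t\ge1$, or $|S_t|>N^{3/4}$. Before $\tau'$ the set is moderate, and Eq.~\eqref{gen} gives
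\[
(P-1)P^{2\ell}e^{-y}\ge y/(3b)\ge1/(b^2\Gamma).
\]
The function $P^{2\ell}e^{-y}$ starts above $1-2y_0$ and never exceeds one. Hence $E\tau'\le2y_0b^2\Gamma$ and $\Pr(\tau'>b^3)=o(y_0)$. Since $b^3=o(N^\gamma)$, Eq.~\eqref{super} on the scale $N^\gamma$ shows that the probability of stopping at a nonempty set by time $b^3$ is at most $(1+o(1))y_0$. This proves $\mathcal E(N^{\gamma/4},\lceil b^3\rceil)$.

Next let $N^{\gamma/4}\le b\le\sqrt N$, $|\theta_b|\le1/10$, and $t=\lceil10b\rceil$. Since $U'\le U/10-U^2$, we have $U_1(10)<1/6$. Passing to convergent subsequences in Eqs.~\eqref{stop} and \eqref{laplace} shows that, for large $N$ and uniformly in $b$,
\[
\Pr(\tau\le t)\le y_0/20,\qquad E(1-e^{-y_t})\le y_0/4 .
\]
Now $\min(1,y)\le1.6(1-e^{-y})$, so by the Markov property $\mathcal E(b,t')$ implies $\mathcal E(2b,t'+t)$. For initial sets that are not moderate the conclusion is trivial, because $y_0\ge2$.

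By induction, $\mathcal E(b,11b+O(N^{3\gamma/4}))$ holds for all admissible $b=2^iN^{\gamma/4}$. Choosing such a $b$ in $(t/24,t/12]$ gives
\begin{equation}\label{ext}
\Pr(S_t\neq\emptyset)\le\frac{24H(S)}{at}\qquad\text{for }N^{7\gamma/8}\le t\le\min\big(\sqrt N,|\Lambda-1|^{-1}\big).
\end{equation}

\subsection{A single seed}

Let $b$ be as in the Theorem, $S_0=\{n\}$, and $t=\lfloor\xi b\rfloor$. Then $y_0=h_n/(ab)\to0$ uniformly in $n$, and Eq.~\eqref{laplace} becomes
\begin{equation}\label{seed}
y_0^{-1}\big(1-Ee^{-\Sigma_t-zy_t}\big)\to U_z(\xi).
\end{equation}
The left side of Eq.~\eqref{main} is $y_0^{-1}(1-E[e^{-\Sigma_t};S_t=\emptyset])$. Its lower limit is therefore at least $U_z(\xi)$ for every $z$.

For the upper bound, condition at time $t'=t-\lfloor\epsilon b\rfloor$, with $\epsilon$ small. If $S_{t'}$ is moderate, Eq.~\eqref{ext} and Eq.~\eqref{laplace} with $z=0$ give
\[
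1-E\big[e^{-(\Sigma_t-\Sigma_{t'})};S_t=\emptyset\mid S_{t'}\big]\le\min(1,c_\epsilon y_{t'})\le(1+c_\epsilon/z)(1-e^{-zy_{t'}}),
\]
where $c_\epsilon$ does not depend on $N$ or $z$. By Eqs.~\eqref{stop} and \eqref{seed}, the upper limit is at most $(1+c_\epsilon/z)U_z(\xi-\epsilon)$. Letting $z\to\infty$ and then $\epsilon\to0$ proves Eq.~\eqref{main}.

\section{Distribution of Avalanche Duration}\label{sec:dur}

We set $s=0$ in Eq.~\eqref{main}. From here on, $\sim$ means that the ratio tends to one uniformly in $n$.

\subsection{Below the cutoff $(t\ll\sqrt N)$}

Take $b=t\ge N^\gamma$, with $(\Lambda-1)t$ bounded. Then $\nu=0$, and Eq.~\eqref{sde} is the logistic equation, so $U_\infty(\xi)=\theta/(1-e^{-\theta\xi})$. Hence
\begin{equation}\label{dur}
\Pr(d_n>t)\sim\frac{h_n}a\,\frac{\Lambda-1}{1-\Lambda^{-t}},\qquad\text{and at $\Lambda=1$,}\qquad\Pr(d_n>t)\sim\frac{h_n}{at}.
\end{equation}

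\subsection{The critical window $(t$ of order $\sqrt N)$}

Take $b=t_*:=\sqrt{N/(a\kappa)}$, so that $\nu=1$. If $(\Lambda-1)t_*\to\theta$, then
\begin{equation}
\Pr(d_n>\xi t_*)\sim\frac{h_n}{at_*}\,U_\infty(\xi).
\end{equation}

In summary, (i) the duration exponent is $2$ at $\Lambda=1$, (ii) the starting node enters only through the factor $h_n$, and (iii) the power law ends at $t_*$, with a cutoff function that depends on the network only through $\theta$.

\section{Distribution of Avalanche Size}\label{sec:size}

Since $\Sigma_t\le sx_n/(ab^2)$, Eq.~\eqref{seed} with $z=0$ and Eq.~\eqref{main} place all limit points of $y_0^{-1}(1-Ee^{-sx_n/(ab^2)})$ between $U_0(\xi)$ and $U_\infty(\xi)$. For $s>\nu$ these bounds have a common limit $\Phi(s)$ as $\xi\to\infty$. If $\nu=0$, it is the stable fixed point of Eq.~\eqref{sde}. If $\nu>0$, the diffusion is ergodic with invariant density proportional to $z^{s/\nu-1}e^{(\theta z-z^2/2)/\nu}$, and $\Phi(s)$ is the mean of that density. Thus
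\[
\int_0^\infty e^{-s\xi}\,y_0^{-1}\Pr(x_n>\xi ab^2)\,d\xi\to\frac{\Phi(s)}s .
\]
By the continuity theorem for Laplace transforms and monotonicity in $\xi$, the rescaled tail converges to the inverse transform wherever the latter is continuous.

For $\nu=0$ we have $\Phi=\theta/2+\sqrt{s+\theta^2/4}$. Therefore, if $N^{2\gamma}\ll x\ll N$ and $(\Lambda-1)^2x$ is bounded,
\begin{equation}\label{size}
\Pr(x_n>x)\sim\frac{h_n}{a}\max(\Lambda-1,0)+\frac{h_n}{2\sqrt{\pi a}}\int_x^\infty x'^{-3/2}e^{-x'/x^*}dx',\qquad x^*=\frac{4a}{(\Lambda-1)^2}.
\end{equation}
The first term counts the avalanches that a branching approximation regards as infinite. Equations~\eqref{dur} and \eqref{size} establish the functional forms predicted in Ref.~\cite{LCOR}, with corrected parameters.

For $\nu=1$ the size scale is $at_*^2=N/\kappa$, and
\[
\Phi(s)=\frac{\int_0^\infty z^{s}e^{\theta z-z^2/2}dz}{\int_0^\infty z^{s-1}e^{\theta z-z^2/2}dz}.
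\]
At $\theta=0$, Euler's beta integral shows that $\Phi(s)/s$ is the transform of $\sqrt{2/\pi}\,(e^{2\xi}-1)^{-1/2}$. Hence, at $\Lambda=1$ and for $N^{2\gamma}\ll x=O(N)$,
\begin{equation}
\Pr(x_n>x)\sim\frac{h_n}{\sqrt{\pi ax}}\left(\frac{2\kappa x/N}{e^{2\kappa x/N}-1}\right)^{1/2}.
\end{equation}
The cutoff is the Ornstein-Uhlenbeck first-passage law known from well-mixed epidemics \cite{DL,Kessler}.

\section{Examples}\label{sec:ex}

Let $A$ be $\lambda/k$ times the adjacency matrix of an undirected $k$-regular graph. For a random such graph, the nontrivial adjacency eigenvalues have modulus at most $2\sqrt{k-1}+o(1)$ with high probability \cite{Friedman}. The Theorem therefore applies to every large fixed $k$. Superimposing a partition of the nodes into cliques of size $\lfloor\eta k/4\rfloor$ adds at most $\eta/2$ to $\|R\|$. This gives admissible networks whose clustering coefficient does not vanish as $N\to\infty$.

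More generally, $R=A-A{\bf1}{\bf1}^TA/({\bf1}^TA{\bf1})$ vanishes on matrices of rank one, and it is Lipschitz in $A$ under our strength bounds. The last condition in Eq.~\eqref{hyp} thus holds whenever the second singular value of $A$ is small enough. In particular, for large $k$ we may multiply the rows and columns of the examples by arbitrary factors in a fixed positive range.

The correction to the criterion $\lambda=1$ cannot be neglected. In a $k$-regular graph with $k\ge3$ and $p=\lambda/k$, exactly $k$ of the $k^2$ two-step walks from a node return to it. For $\lambda\ge1$, the mean number of nodes reached by open paths of length two is therefore at most
\[
(k^2-k)p^2+1-(1-p^2)^k\le\lambda^2\Big(1-\frac1{4k^2}\Big).
\]
Every excited node is reached by an open path, so $\Pr(d_n>2t)$ is at most the $t$th power of this number. At $\lambda=1$ durations have an exponential tail, uniformly in $N$. Comparison with Eq.~\eqref{dur} shows that $\Lambda=1$ requires $\lambda>1+1/(8k^2)$. This shift stays fixed while the critical window shrinks to zero.

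\section{Discussion}\label{sec:disc}

We have obtained the near-critical statistics of avalanches with all interactions between branches included. Compared with the tree-like theory, (i) the criterion $\lambda=1$ becomes $\Lambda=1$, (ii) the eigenvector becomes the vector $h$, and (iii) the finite network imposes cutoffs at $t_*$ and $N/\kappa$. Both $h$ and $\Lambda$ can be read from the first $O(\ln N)$ steps of the dynamics. Indeed, Eq.~\eqref{null} shows that, for the seed $n$, $h_n=E|S_\ell|$ and $\Lambda=E|S_{\ell+1}|/E|S_\ell|$ up to errors $o(\Gamma/N)$.

Our assumptions leave several cases open. The threshold $\eta_0$ produced by the proof is very small, and we have not optimized it. Networks with strong communities or with hubs of unbounded strength are excluded, and these include the power-law networks simulated in Ref.~\cite{LCOR}. Finally, we treat tail probabilities rather than point probabilities, on time scales of at least $N^\gamma$ and within $O(N^{-\gamma})$ of criticality.

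\appendix

\section{One-step bounds}

From now on all set functions vanish at $\emptyset$, and $N$ is large enough that $A_{mn}\le2\eta$. The matrices $J=I+A$ and $R$ have absolute row and column sums at most $C$. Since $A^t-R^t=\sum_{j<t}A^j(uv^T/N)R^{t-1-j}$,
\begin{equation}\label{heat}
(A^t)_{mn}\le\eta^t+C^t/N .
\end{equation}

Let $S_0=S$ have indicator vector $\zeta$. The nodes $m$ join $S_1$ independently, with probabilities
\[
p_m=(1-\zeta_m)q_m,\qquad q_m=1-\prod_n(1-A_{mn}\zeta_n).
\]
By independence, for $w\ge0$ and $0\le j\le8$,
\begin{equation}\label{mom}
E\big[|S\cup S_1|^j\,w(S\cup S_1)\big]\le C|S|^j\,(J^Tw)(S).
\end{equation}
This bound can be iterated. In particular, $E|S_t|^j\le C^t|S|^j$. Each difference $(A\zeta)_m-p_m$ is nonnegative, and
\begin{equation}\label{loss}
\sum_m[(A\zeta)_m-p_m]\le\zeta^TA\zeta+\tfrac12\sum_m(A\zeta)_m^2\le2\eta|S|+C|S|^2/N .
\end{equation}
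Since $v_n\ge1/K$, induction gives
\begin{equation}\label{lower}
P^t{\bf1}\ge(2K)^{-t}|S|-C^t|S|^2/N .
\end{equation}

Let $D_nf(S)=f(S\cup\{n\})-f(S\setminus\{n\})$, and for $i\le3$ define
\[
[f]_i=\max_{1\le j\le i}\ \max_{n_1}\sum_{n_2,\dots,n_j}\sup_S|D_{n_1}\cdots D_{n_j}f(S)| .
\]
We claim that
\begin{equation}\label{smooth}
[Pf]_i\le C[f]_i,\qquad[Vf]_2\le C[f]_3^2,\qquad\|f(S_1)-Pf\|_{L^4}\le C[f]_1|S|^{1/2}.
\end{equation}

Define the same norms for smooth functions on $[0,1]^N$, using partial derivatives. Multilinear extension preserves them, and restriction to the vertices does not increase them. We have $|\partial_{n_1}\cdots\partial_{n_j}p_m|\le\prod_lJ_{mn_l}$. The chain rule, summed using the row and column bounds on $J$, then gives $[F\circ p]_i\le C[F]_i$. Taking $F$ to be the multilinear extension of $f$ proves the first bound.

Next, reveal the nodes of $S_1$ in order. The $m$th martingale increment of $f(S_1)$ is $1\{m\in S_1\}-p_m$ times a conditional mean of $D_mf$. Burkholder's inequality gives the third bound. The same decomposition gives $Vf=F\circ p$ with
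\[
F(p)=\sum_mp_m(1-p_m)\,E[D_mf(X)D_mf(X')],
\]
where $X$ and $X'$ have product law $p$, agree below $m$, and are independent above $m$. Write $f_{mk\dots}=\sup|D_mD_k\cdots f|$. The expectation has $p_k$-derivative at most $2f_mf_{mk}$, and $(p_k,p_l)$-derivative at most $C(f_mf_{mkl}+f_{mk}f_{ml})$. Summing gives $[F]_2\le C[f]_3^2$, which proves the second bound.

\section{Loss of memory}\label{app:memory}

Define $Lf(S)=\sum_{n\in S}f(\{n\})$, $Q=1-L$, and $W=QP$. The independent-branch approximation amounts to inserting $L$ at every step, and $W$ is the part it discards. We show that
\begin{equation}\label{memory}
|W^tf(S)|\le C^t[f]_2\,\epsilon_t|S|^2,\qquad\epsilon_t=\eta^{t/4}+1/N,\qquad t\ge1 .
\end{equation}

Write $f=\sum_mf^m$, where $f^m(X)=1\{m\in X\}\,D_mf(X\cap\{1,\dots,m-1\})$. Let $B_{mm}=\sup|D_mf|$, and $B_{mk}=\sup|D_mD_kf|$ for $k\ne m$. The matrix $B$ is symmetric with row sums at most $2[f]_2$, and
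\[
|f^m(X)|\le B_{mm}1\{m\in X\},\qquad|f^m(X)-f^m(X')|\le\sum_{k\in X\triangle X'}B_{mk}.
\]
Let $P_jg=g\circ\phi_j$. For fixed $m$, define the random functions $F_{t-1}=P_tf^m$ and $F_{j-1}=P_jQF_j$. By independence of the time steps, $W^tf^m=E\,QF_0$.

Let $\mathcal C_j$ be the set reached at time $j$ by open paths from $S$. If $|g|\le w$ on subsets of $\mathcal C_j$, with $w$ additive, then $|Qg|\le2w$ there. Also, for $X\subset\mathcal C_{j-1}$, $|P_jg(X)|$ is at most the sum of $w_k$ over open links from $X$ to nodes $k$. The same holds with no restriction on the sets. Consequently
\begin{equation}\label{paths}
|F_j(X)|,\ |QF_j(X)|\le2^{t-j}B_{mm}\,\#\{\text{open paths from $X$ at time $j$ to $m$ at time $t$}\}.
\end{equation}
For additive $w$ this implies
\begin{equation}\label{Wlin}
|W^tw|\le2^t(A^T)^t|w| .
\end{equation}

\subsection{Cancellation at a cut time}

Let $\mathcal N$ be the number of open paths from $S$ to $(m,t)$. We may assume $\mathcal N\ge1$, since otherwise $QF_0(S)=0$. A {\it lazy path} either follows an open link or stays in place at each step. Changing the state of a node can affect later states only along lazy paths.

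Call $j<t$ a {\it cut time} if exactly one node $n_*\in\mathcal C_j$ has a lazy path from time $j$ to $(m,t)$. For $i\ge j$, let $I_i$ be the set reached at time $i$ by lazy paths from $\mathcal C_j\setminus\{n_*\}$. No node of $I_i$ has a lazy path to $(m,t)$. Put $\Omega=\sum_{k\in I_t}B_{mk}$.

We claim that $|F_i(X)-F_i(X')|\le\Omega$ whenever $j\le i<t$ and $X\triangle X'\subset I_i$. The map $\phi_{i+1}$ sends such a pair to a pair differing within $I_{i+1}$, which proves the claim for $i=t-1$. By Eq.~\eqref{paths}, $F_i(\{k\})=0$ for $k\in I_i$. Applying $Q$ therefore leaves the difference unchanged, and the claim follows by backward induction.

For $X\subset\mathcal C_j$ we obtain $|QF_j(X)|=|F_j(X)-F_j(X\cap\{n_*\})|\le\Omega\,1\{n_*\in X\}$. Propagating this bound to time zero as above gives
\begin{equation}\label{cut}
|QF_0(S)|\le2^t\,\Omega\,\mathcal N .
\end{equation}

\subsection{Counting paths}

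We use Eq.~\eqref{cut} if there is a cut time $j\le t/2$, and Eq.~\eqref{paths} otherwise. In both cases we write $\mathcal N$ as a sum over open paths $\omega$, and we sum over the endpoint $m$.

Suppose there is such a cut time. Each $k\in I_t$ is the end of a lazy path from $S$ that avoids $\omega$ during $[j,t]$. Keep the part after its last meeting with $\omega$, or the whole path if they never meet. This part starts at a time $i\le t/2$, on $\omega$ or in $S$, and shares no link with $\omega$. The probabilities of the two paths therefore multiply. By Eq.~\eqref{heat}, the mean contribution is at most
\[
C^t|S|^2\sum_{i\le t/2}\max_{n,n'}\sum_{m,k}(A^{t-i})_{mn}B_{mk}(J^{t-i})_{kn'}\le C^t[f]_2(\eta^{t/2}+1/N)|S|^2 .
\]

Suppose there is no such cut time. A {\it detour} on $[i,i']$ is a lazy path that shares no link with $\omega$, ends at $\omega_{i'}$, and starts at $\omega_i$, or anywhere in $S$ if $i=0$. For each $j\le t/2$, some lazy path from $S$ to $(m,t)$ differs from $\omega$ at time $j$. It contains a detour whose interval covers $[j,j+1]$. Thus the detour intervals cover $[0,t/2]$.

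Alternate intervals of a minimal subcover are disjoint. Hence some family of disjoint detour intervals has total length at least $t/4$. There are at most $3^t$ possible families. For a fixed family, the probabilities of $\omega$ and of the detours multiply. An interval of length $l$ contributes at most
\[
\max_{n,n'}\sum_k(A^l)_{kn}(J^l)_{kn'}\le C^l(\eta^l+1/N).
\]
Every other step contributes at most $K$, and the starting points contribute at most $|S|^2$. The product is at most $C^t\epsilon_t|S|^2$.

The two cases together give
\begin{equation}\label{strong}
\sum_mE\,|QP_1\cdots QP_tf^m(S)|\le C^t[f]_2\,\epsilon_t|S|^2,
\end{equation}
which implies Eq.~\eqref{memory}.

\section{Construction of $\Lambda$ and $H$}

\subsection{Renewal equation}

Let $f_t=LP^tf$ and $\Pi_t=LPW^{t-1}$. Iterating $P=LP+W$ gives, for $t\ge1$,
\begin{equation}\label{renew}
P^tf=\sum_{j=0}^{t-1}W^jf_{t-j}+W^tf,\qquad f_t=\sum_{j=1}^{t-1}\Pi_jf_{t-j}+\Pi_tf .
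\end{equation}
On additive functions $\Pi_t$ is an $N\times N$ matrix, and $\Pi_1=A^T$. For $t\ge2$, Eq.~\eqref{memory} gives $|\Pi_tf|_\infty\le C^t\epsilon_{t-1}[f]_2$. Here $\epsilon_{t-1}\le2\rho^{4t}$ if $t\le T$, and $\epsilon_{t-1}\le2/N$ if $t>T$. This bounds the absolute row sums of $\Pi_t$, and Eq.~\eqref{Wlin} bounds its absolute column sums by $C^t$. Schur's test yields $\|\Pi_t\|\le(C\rho^2)^t$ for $2\le t\le T$.

For complex $|z|\le1/\rho$, define
\[
G(z)=\Big(I-zR^T-\sum_{t=2}^Tz^t\Pi_t\Big)^{-1}=I+O(\rho^2),\qquad\chi(z)=1-z\langle u\,G(z)v\rangle .
\]
By Rouch\'e's theorem, $\chi$ has exactly one zero in this disk, and it is simple and real. We call it $1/\Lambda$, so that
\begin{equation}\label{Lambda}
\Lambda=\langle u\,G(1/\Lambda)v\rangle=\langle uv\rangle+O(\rho^2).
\end{equation}
If the terms $\Pi_t$ with $t\ge2$ were dropped, this would be the equation for $\lambda$. Cauchy's estimate gives $z\chi'(z)=-1+O(\rho^2)$ at the zero.

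Let $[f]_2\le1$, and truncate the second identity in Eq.~\eqref{renew} by deleting all $\Pi_j$ with $j>T$. By induction, this changes $f_t$ by at most $C^t/N$ in each entry. By the Sherman-Morrison formula, the truncated sequence has generating function
\[
\Big(G+\frac{z\,Gvu^TG}{N\chi}\Big)\sum_{t=1}^Tz^t\Pi_tf .
\]
Its $|\cdot|_2$ norm on $|z|=1/\rho$ is $O(1/\rho)$. Its only pole inside is $1/\Lambda$, with residue parallel to $\psi=G(1/\Lambda)v$. Therefore
\begin{equation}\label{asym}
f_t=\Lambda^tc(f)\psi+e_t+e_t',\qquad|e_t|_2\le C\rho^{t-1},\qquad|e'_t|_\infty\le C^t/N,
\end{equation}
where $c$ is linear and $|c(f)|\le C[f]_2$. For a bounded vector $w$, the case $t=2$ gives $c(w)=\langle uw\rangle/\Lambda+O(\rho)$.

\subsection{The function $H$}

We define
\[
\mu(f)=\frac{c(f)}{c({\bf1})},\quad H_0=\frac v{\mu(v)},\quad H_j=P^jH_0,\quad H=H_\ell,\quad g_j=(P-\Lambda)H_j,\quad a=\frac{\mu(VH)}2 .
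\]
Let $f'$ be either $(P-\Lambda)f$ or $f-\mu(f)H_0$. In both cases the leading term of Eq.~\eqref{asym} cancels in $LP^tf'$. For $j\ge2$, put $t=\lfloor j/2\rfloor$ and apply the first identity in Eq.~\eqref{renew} to $P^{j-t}f'$. Equations~\eqref{smooth}, \eqref{memory}, and \eqref{Wlin} give
\begin{equation}\label{null}
|P^jf'(S)|\le C^j[f]_2\,|S|\big(w(S)+|S|/N\big)\quad\text{for some $w\ge0$ with }|w|_2\le\rho^{j/2}.
\end{equation}
For $j\ge\ell$ we have $|w|_\infty\le\sqrt N|w|_2\le1/N$. Hence
\begin{equation}\label{erg}
P^\ell f-\mu(f)H\preceq[f]_2|S|^2/N,\qquad g_\ell,\ g_{2\ell}\preceq|S|^2/N .
\end{equation}

Equations~\eqref{lower} and \eqref{smooth} now give Eq.~\eqref{P1}. Since $PH-H\preceq r$, Eqs.~\eqref{mom}, \eqref{smooth}, and \eqref{erg} give Eqs.~\eqref{P2} and \eqref{P3}. When $\Lambda-1=O(N^{-\gamma})$ we have $\Lambda^\ell\to1$, and Eq.~\eqref{asym} gives $|h-v|_2=O(\rho)$.

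\subsection{Dependence on the coupling}

The entries of $\Pi_t$ are the means of $Y_{nm}=(P_1QP_2\cdots QP_t1_m)(\{n\})$, where $1_m$ is a coordinate vector. These variables depend only on links leaving the open cluster of $n$. Under $A\to\alpha A$, the derivative of $EY_{nm}$ with respect to $\ln\alpha$ is therefore $E[Y_{nm}\sigma_n]$. Here $\sigma_n$ is the sum of $(1\{\text{open}\}-A_{kl})/(1-A_{kl})$ over those links.

Let $\mathcal N_j$ count the open paths of length $j$ from $n$. Then $|\sigma_n|\le C\sum_{j\le t}\mathcal N_j$ and $\sum_m|Y_{nm}|\le2^t\mathcal N_t$. Minkowski's inequality, applied step by step, gives $\|\mathcal N_j\|_{L^3}\le C^j$. This remains true if one given path is conditioned to be open.

For $2\le t\le T$, Cauchy-Schwarz and Eq.~\eqref{strong} bound the absolute row sums of $\partial\Pi_t/\partial\ln\alpha$ by $C^t\rho^{2t}$. Equation~\eqref{paths} bounds its absolute column sums by $C^t$. Its norm is thus at most $(C\rho)^t$. It follows that $\partial\chi/\partial\ln\alpha=-1+O(\rho^2)$ at $z=1/\Lambda$. Implicit differentiation completes the proof of Eq.~\eqref{slope}.

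\section{Competition between distant branches}

Here we prove Eq.~\eqref{P4}. For any function $g$, write $g(X,X')=g(X\cup X')-g(X)-g(X')$. We need two observations.

First, if $X'$ is a random set with $\Pr(k\in X')\le\pi$ for all $k$, then
\begin{equation}\label{pairnorm}
[E\,g(\cdot,X')]_2\le3\pi[g]_3 .
\end{equation}
Indeed, let $D$ be a difference in one or two nodes. If one of these nodes lies in $X'$, which has probability at most $2\pi$, then $|Dg(\cdot,X')|\le\sup|Dg|$. Otherwise $|Dg(\cdot,X')|\le\sum_{k\in X'}\sup|D_kDg|$.

Second, let $X_i$ and $X_i'$ be independent avalanches, and put $\bar X_i=X_i\cup X_{i+1}$. Advance $X_i\cup X_i'$ by one step, using the links of the first avalanche for nodes of $X_i$ and those of the second for the others. The result is contained in $X_{i+1}\cup X'_{i+1}$, with equality unless $\bar X_i$ meets $\bar X'_i$.

\subsection{Two small sets}

Call a set {\it small} if it has at most $(4K)^\ell$ nodes. For the open cluster of one node, $Ee^{\alpha|\mathcal C_{j+1}|}\le Ee^{2K\alpha|\mathcal C_j|}$ when $0\le\alpha\le1$. Thus $E\exp(|\mathcal C_\ell|/(2K)^\ell)\le e$, and all these clusters are small at time $\ell$ with probability $1-O(N^{-20})$. The exceptional event is negligible in every estimate below.

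Let $F,F'$ be small sets. Start independent avalanches from them, and put $\mathcal B(F,F')=E\,g_\ell(X_\ell,X'_\ell)$. By Eqs.~\eqref{heat} and \eqref{pairnorm}, $[Eg_\ell(\cdot,X'_\ell)]_2\preceq1/N$. Equation~\eqref{erg} then provides a number $\mu_{F'}\preceq1/N$ such that
\[
\mathcal B(F,F')-\mu_{F'}H(F)\preceq N^{-2}.
\]
Since $\mathcal B$ is symmetric, $\mu_{F'}H(F)-\mu_FH(F')\preceq N^{-2}$. Averaging over singletons $F$ shows that $\mu_{F'}$ is proportional to $H(F')$ to this accuracy. Hence
\begin{equation}\label{kappa}
\mathcal B(F,F')+\frac{2\kappa}NH(F)H(F')\preceq N^{-2},\qquad\kappa:=-\frac1{2N\langle h\rangle^2}\sum_{n,k}\mathcal B(\{n\},\{k\})\preceq1 .
\end{equation}

Now iterate the coupling described above. The avalanche from $F\cup F'$ equals $X_\ell\cup X'_\ell$ at time $\ell$, except with probability at most
\[
\Theta(F,F')=\sum_{n\in F,\,k\in F'}\Theta_{nk},\qquad\Theta=\sum_{i=1}^\ell(J^i)^TJ^i .
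\]
The row sums of $\Theta$ are $\preceq1$. Since $g_\ell\preceq|S|^2/N$ and $g_{2\ell}=P^\ell g_\ell$, we obtain
\begin{equation}\label{pair}
g_{2\ell}(F,F')+\frac{2\kappa}NH(F)H(F')\preceq\frac1{N^2}+\frac{\Theta(F,F')}N .
\end{equation}

\subsection{An arbitrary set}

Start from $S$, and assign to each excited node the lowest-numbered node that excited it. This partitions $S_\ell$ into families $F_i$, $i\in S$, which are small outside the exceptional event. Nodes in different families are reached by disjoint open paths. By Eq.~\eqref{heat}, the probability that $j\le3$ given nodes are excited in different families is $\preceq(|S|/N)^j$.

Add the families one at a time and telescope three times. This shows that
\[
\Big|g(S_\ell)-\sum_ig(F_i)-\sum_{i<j}g(F_i,F_j)\Big|
\]
is at most the sum of $\sup|D_nD_kD_mg|$ over triples of nodes from three different families. For $g=g_{2\ell}$, this sum has mean $\preceq|S|^3/N^2$. In the same way, $\sum_{i\ne j}\Theta(F_i,F_j)$ and $|H(S_\ell)-\sum_iH(F_i)|$ have means $\preceq|S|^2/N$.

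For small families, $\sum_ig_{2\ell}(F_i)\preceq|S|/N$ and $\sum_iH(F_i)^2\preceq|S|$. Summing Eq.~\eqref{pair} over pairs of families therefore gives
\[
E\,g_{2\ell}(S_\ell)+\frac\kappa NE\Big(\sum_iH(F_i)\Big)^2\preceq\frac{|S|}N+\frac{|S|^3}{N^2}.
\]
Finally, $\sum_iH(F_i)\preceq|S|$, and Eq.~\eqref{P3} gives $E|\sum_iH(F_i)-H(S)|\preceq|S|^{1/2}+r$. Since $Eg_{2\ell}(S_\ell)=P^{2\ell}(P-\Lambda)H$, this proves Eq.~\eqref{P4}.

\section{Values of $a$ and $\kappa$}

It remains to prove the first two estimates in Eq.~\eqref{constants}, which in particular give $a,\kappa>0$. Let $X_i$ and $X'_i$ be independent avalanches from independent uniformly chosen nodes, and set
\[
a_{i,j}=E\,(VH_j)(X_i),\qquad\kappa_{i,j}=N\,E\,g_j(X_i,X'_i).
\]
By Eqs.~\eqref{erg} and \eqref{kappa}, $a_{\ell,\ell}=2a\langle h\rangle+o(1)$ and $\kappa_{\ell,\ell}=-2\kappa\langle h\rangle^2$. We compare these with $a_{2,0}$ and $\kappa_{2,0}$, which can be computed directly.

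Put $\delta_j=\rho^{\max(j,2)/2}+|\Lambda-1|+1/N$. Both $|g_j|$ and $|H_{j+1}-H_j|$ are at most $C^{j+1}|S|\,w(S)$ for some $w\ge0$ with $|w|_2\le\delta_j$. For $j\ge2$ this is Eq.~\eqref{null}. For $j=0,1$ it follows from Eqs.~\eqref{mom} and \eqref{loss}, together with $|A^Tv-\Lambda v|_2=O(\rho)$.

We claim that, for $i\ge2$,
\begin{align}
|a_{i+1,j}-a_{i,j}|+|\kappa_{i+1,j}-\kappa_{i,j}|&\le C^{i+j}\delta_i,\label{inc1}\\
|a_{i,j+1}-a_{i,j}|+|\kappa_{i,j+1}-\kappa_{i+1,j}|&\le C^{i+j}\delta_j.\label{inc2}
\end{align}
Averaging Eq.~\eqref{null} over singletons gives $|Ef(X_{i+1})-Ef(X_i)|\le C^i[f]_2\delta_i$. We apply this to $VH_j$, and to each argument of $g_j$ in turn, using Eq.~\eqref{pairnorm} with $\pi\le C^i/N$. This proves Eq.~\eqref{inc1}.

The first term of Eq.~\eqref{inc2} is bounded using
\[
|Vf-Vf'|^2\le P\big((f-f')^2\big)\,P\big((f+f')^2\big),
\]
followed by Cauchy-Schwarz and Eq.~\eqref{mom}. For the second term, the one-step coupling of Appendix D gives the bound
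\[
C^{j+1}N\sum_mE\big[|\bar X_i|\,w(\bar X_i);\,m\in\bar X_i\big]\;E\big[|\bar X'_i|;\,m\in\bar X'_i\big].
\]
By Eq.~\eqref{mom}, the last factor is at most $C^i/N$, and the sum of the first factors is at most $C^i\langle w\rangle$. This proves Eq.~\eqref{inc2}.

We sum these increments from $(2,0)$ through the points $(j+2,j)$ to $(\ell+2,\ell)$, and then to $(\ell,\ell)$. Since $\sum_{j\le\ell+2}C^j\delta_j=O(\rho)$, we get $a_{\ell,\ell}=a_{2,0}+O(\rho)$ and $\kappa_{\ell,\ell}=\kappa_{2,0}+O(\rho)$.

Near criticality, $\langle uv\rangle$ and $\mu(v)$ are $1+O(\rho)$. For $i=2,3$ and $|w|_\infty\le1$, Eq.~\eqref{loss} gives $Ew(X_i)=\langle v\rangle\langle uw\rangle+O(\rho)$. Let $\zeta,p,q$ refer to $X_2$, and $\zeta',q'$ to $X_2'$. Since $q_m\le2\eta|X_2|$, we have $NE[\zeta_mq_m]=O(\eta)$. Thus the vectors $NE\zeta$, $NEp$, and $NEq$ are bounded, and each differs from $\langle v\rangle u$ by $O(\rho)$ in mean absolute value. It follows that
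\[
a_{2,0}=\mu(v)^{-2}\,E\sum_mv_m^2p_m(1-p_m)=\langle v\rangle\langle uv^2\rangle+O(\rho).
\]
If $X_2$ and $X_2'$ are disjoint, direct substitution gives
\[
\mu(v)\,g_0(X_2,X_2')=-\sum_mv_m\big[\zeta_mq'_m+\zeta'_mq_m+(1-\zeta_m-\zeta'_m)q_mq'_m\big].
\]
The event that they intersect contributes $O(\rho/N)$ to the mean of either side, by the estimate used for Eq.~\eqref{inc2}. By independence,
\[
\kappa_{2,0}=-3\langle v\rangle^2\langle u^2v\rangle+O(\rho).
\]
Since $\langle h\rangle=\langle v\rangle+O(\rho)$, Eq.~\eqref{constants} follows, and the proof of the Theorem is complete.

\end{document}
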